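\documentclass[a4paper,leqno]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newcommand{\bn}{\mathbb N}
\newcommand{\bz}{\mathbb Z}
\newcommand{\br}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\xbl}{\left(\sum_{n=1}^\infty\ell_{\infty}^n\right)_2}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{On coarse embeddings into spaces with property $(\beta)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the class of separable Banach spaces with Rolewicz property $(\beta)$ has no coarsely universal member and no uniformly universal member. The obstruction is the ratio between the power types of asymptotic uniform convexity and of asymptotic uniform smoothness, although neither power type is an obstruction by itself. For an explicit family of tree spaces $Z(p,q)$ with power types $p$ and $q$, we show that $Z(p,q)$ embeds coarsely, or uniformly, into $Z(r,s)$ if and only if $q/p\le s/r$.
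\end{abstract}

\maketitle

\section{Introduction}

We start by fixing the terminology, for which \cite{BLbook} is a general reference. Banach spaces are real, $[n]=\{1,\dots,n\}$, $a_+=\max\{a,0\}$, and $r'$ is the exponent conjugate to $r$. For a map $f\colon X\to Y$ between Banach spaces and $\tau>0$, set
\begin{align*}
\omega_f(\tau)&:=\sup\{\|f(x)-f(y)\| : \|x-y\|\le\tau\},\\
\rho_f(\tau)&:=\inf\{\|f(x)-f(y)\| : \|x-y\|\ge\tau\}.
\end{align*}
The map is a \emph{coarse embedding} if $\omega_f$ is finite and $\lim_{\tau\to\infty}\rho_f(\tau)=\infty$. It is a \emph{uniform embedding} if $\rho_f$ is positive and $\lim_{\tau\to0}\omega_f(\tau)=0$.

\medskip

A norm has \emph{Rolewicz property $(\beta)$}, in the formulation of \cite{Kutzarova}, if to each $\eps>0$ corresponds a $\delta>0$ such that $\inf_n\|x+y_n\|\le2(1-\delta)$ whenever $x$ and the $\eps$-separated sequence $(y_n)$ lie in the unit ball. We write $\cB$ for the class of spaces that can be renormed to have this property. The moduli of asymptotic uniform smoothness and convexity of $Y$ are
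$$\overline\rho(\tau):=\sup_{y\in S_Y}\inf_E\sup_{z\in S_E}\|y+\tau z\|-1,\qquad
\overline\delta(\tau):=\inf_{y\in S_Y}\sup_E\inf_{z\in S_E}\|y+\tau z\|-1,$$
where $E$ runs over the closed subspaces of finite codimension. For $1<r\le s<\infty$, let $\cB(r,s)$ be the class of reflexive spaces that have an equivalent norm with $\overline\rho(\tau)\le a\tau^r$, and a possibly different equivalent norm with $\overline\delta(\tau)\ge b\tau^s$, for some $a,b>0$ and all $\tau\in(0,1]$. Dilworth, Kutzarova, Lancien and Randrianarivony (\cite{DKLR14}, and \cite[Theorem 4.2]{DKLR17} with its proof) showed that
\begin{equation}\label{union}
\cB=\bigcup_{1<r\le s<\infty}\cB(r,s).
\end{equation}

\medskip

This article settles the coarse universality problem for $\cB$: \emph{is there a space in $\cB$ into which every separable space in $\cB$ coarsely embeds?} Questions of this kind are discussed in the introduction of \cite{BLMS}, though we have not seen this instance in print.

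The neighbouring problems are understood. The class $\cB$ is stable under coarse Lipschitz embeddings \cite{BKL}, and for such embeddings the spaces $\ell_q$ rule out a universal member by the approximate midpoint principle (see \cite{BLbook}). Some separable reflexive space contains every separable member of $\cB$ isomorphically \cite{OSZ}. The smaller class of separable superreflexive spaces has no coarsely universal member, by the metric cotype theorem of Mendel and Naor \cite{MN}. Neither has the larger class of separable reflexive spaces, by the work of Kalton \cite{Kalton} and of Baudier, Lancien, Motakis and Schlumprecht \cite{BLMS}.

These arguments do not reach $\cB$. The space $\xbl$ belongs to $\cB(2,2)$ and contains a bi-Lipschitz copy of every locally finite metric space \cite{BL}, so metric cotype says nothing about it. The reflexive spaces used in \cite{BLMS} lie outside $\cB$. The concentration inequalities of \cite{KR,BLS} limit the compression of a coarse embedding between spaces in $\cB$, but do not forbid one. To our knowledge, no space in $\cB$ was known that fails to embed coarsely into $\xbl$.

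\medskip

We answer the question in the negative by means of a numerical obstruction. Put
$$\kappa(r,s):=\max\Big\{\frac sr,\frac{r'}{s'}\Big\}.$$
Sections 2.1 and 2.2 contain a concentration lemma for spaces in $\cB(r,s)$. In Section 2.3 we define spaces $Z(p,q)$, which belong to $\cB(p,q)$ when $p>1$, and prove that $Z(p,q)$ embeds neither coarsely nor uniformly into any member of $\cB(r,s)$ when $q/p>\kappa(r,s)$ (Theorem \ref{main}). In Section 2.4 we show that $Z(p,q)$ embeds into $Z(r,s)$ exactly when $q/p\le s/r$ (Theorem \ref{classification}). The consequences for universality and for $\ell_r$-sums of finite-dimensional spaces are drawn in Section 3.

The use of iterated weak limits to linearize a map on tuples of integers goes back to Kalton \cite{Kalton} and to Kalton and Randrianarivony \cite{KR}. The closest precedent for our concentration lemma is due to Braga, Gartland, Lancien, Motakis, Perneck\'a and Schlumprecht \cite{BGLMPS}. They proved, also by means of block estimates, that support preserving maps from the spheres of $\ell_\infty^k$ to those of $\ell_1^k$ cannot be equi-uniformly continuous. In our setting each coordinate of $\ell_\infty^k$ is spread over many interleaved blocks, and the target need not be unconditional. We handle this with a random construction whose alternation of hidden choices resembles Rubinstein's electronic mail game \cite{Rubinstein}.

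\section{Coarse embeddability into spaces with property $(\beta)$}

In Sections 2.1--2.3 we fix $1<r\le s<\infty$ and $Y\in\cB(r,s)$. We write $\kappa=\kappa(r,s)$ and $\gamma=\max\{s,r'\}$, so that
\begin{equation}\label{kappa}
\frac1r-\frac1s=\frac{\kappa-1}{\gamma}.
\end{equation}

\subsection{Iterated weak limits}

Let $\cU$ be a free ultrafilter on $\bn$. Let $J$ be a finite linearly ordered set, which we identify for now with $[L]$. On the bounded functions $F\colon\bn^J\to Y$ consider the seminorm
$$\|F\|:=\lim_{m_1,\cU}\cdots\lim_{m_L,\cU}\|F(m_1,\dots,m_L)\|.$$
This is a limit along the product ultrafilter $\cU^L$, which contains $\{m : m_0<m_1<\dots<m_L\}$ for every $m_0$. In particular the seminorm only sees increasing tuples.

For $0\le j\le L$, let $E_jF$ be the iterated weak limit of $F$ in its last $L-j$ variables, regarded again as a function on $\bn^J$. It exists because $Y$ is reflexive. We have $E_iE_j=E_{\min\{i,j\}}$, and $\|E_jF\|\le\|F\|$ by weak lower semicontinuity. Put
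$$V:=\ker E_0,\qquad D_j:=E_j-E_{j-1},\qquad P_I:=\sum_{j\in I}D_j\quad(I\subset J).$$
Then $P_J$ is the identity on $V$. We will use the fact that $D_jF=0$ whenever $F$ does not depend on $m_j$. The following estimates are a standard consequence of the two power types.

\begin{lemma}[Block estimates]\label{blocks}
There is a constant $C$, depending only on $Y$, such that for all pairwise disjoint intervals $I_1,\dots,I_N$ of $J$ and all $F,F_1,\dots,F_N\in V$,
$$\Big\|\sum_{a=1}^NP_{I_a}F_a\Big\|\le C\Big(\sum_{a=1}^N\|P_{I_a}F_a\|^r\Big)^{1/r},\qquad
\Big(\sum_{a=1}^N\|P_{I_a}F\|^s\Big)^{1/s}\le C\|F\|.$$
\end{lemma}

\begin{proof}
Let $y\in Y$ and let $(y_\alpha)$ be a bounded family that is weakly null along an ultrafilter $\cV$. There are constants $C_1\ge1\ge c_1>0$ such that, in the smooth norm and in the convex norm respectively,
\begin{align*}
\lim_\cV\|y+y_\alpha\|^r&\le\|y\|^r+C_1\lim_\cV\|y_\alpha\|^r,\\
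\lim_\cV\|y+y_\alpha\|^s&\ge\|y\|^s+c_1\lim_\cV\|y_\alpha\|^s.
\end{align*}
Indeed, we may assume that $\|y\|=1$, and we put $\tau=\lim_\cV\|y_\alpha\|$. The distance from $y_\alpha$ to any closed subspace of finite codimension tends to $0$, so for $\tau\le1$ both inequalities follow from the bounds on the moduli. For $\tau>1$ the first follows from the triangle inequality. The second follows from the convexity of $t\mapsto\lim_\cV\|y+ty_\alpha\|$, which gives $\lim_\cV\|y+y_\alpha\|\ge1+b\tau$.

Now suppose that $E_jG=G$ and $E_jG'=0$. For fixed $m_1,\dots,m_j$, the function $G$ is constant and $G'$ is weakly null along $\cU^{L-j}$. Applying the two inequalities and taking limits in $m_j,\dots,m_1$, we obtain in the respective norms
$$\|G+G'\|^r\le\|G\|^r+C_1\|G'\|^r,\qquad\|G+G'\|^s\ge\|G\|^s+c_1\|G'\|^s.$$
The lemma follows by adding the blocks one at a time from left to right. For the second estimate one first completes the intervals to a partition of $J$.
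\end{proof}

The next lemma concerns $n$ disjoint sets, each a union of $R$ intervals. If $n$ is much larger than $R^{\kappa-1}$, then a vector and a functional hardly interact on a random one of these sets, as long as one of the two is chosen independently of it. Functionals on $V$ are normed by duality with the seminorm.

\begin{lemma}[Averaging lemma]\label{averaging}
Let $(I_{l,i})_{l\in[R],\,i\in[n]}$ be pairwise disjoint intervals of $J$, and put $\Pi_i=\sum_{l}P_{I_{l,i}}$. Let $F_1,\dots,F_n\in V$ have seminorm at most $H$, and let $\varphi_1,\dots,\varphi_n$ be functionals on $V$ of norm at most $1$. If all the $\varphi_i$ are equal, or all the $F_i$ are equal, then
$$\frac1n\sum_{i=1}^n|\varphi_i(\Pi_iF_i)|\le C^2H\Big(\frac{R^{\kappa-1}}{n}\Big)^{1/\gamma}.$$
\end{lemma}

\begin{proof}
Put $\Lambda=R^{1/r-1/s}$, which equals $R^{(\kappa-1)/\gamma}$ by \eqref{kappa}. Suppose first that the $\varphi_i$ are equal. By H\"older's inequality and Lemma \ref{blocks}, $(\sum_l\|P_{I_{l,i}}F_i\|^r)^{1/r}\le C\Lambda H$ for every $i$. Hence, for a suitable choice of signs,
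$$\sum_i|\varphi_i(\Pi_iF_i)|\le\Big\|\sum_{i,l}\pm P_{I_{l,i}}F_i\Big\|\le C^2\Lambda Hn^{1/r}.$$
The average is therefore at most $C^2\Lambda Hn^{-1/r'}$.

Suppose next that $F_i=F$ for all $i$. Then $|\varphi_i(\Pi_iF)|\le\|\Pi_iF\|\le C\Lambda(\sum_l\|P_{I_{l,i}}F\|^s)^{1/s}$. By Jensen's inequality the average is at most
$$C\Lambda\Big(\frac1n\sum_{i,l}\|P_{I_{l,i}}F\|^s\Big)^{1/s}\le C^2\Lambda Hn^{-1/s}.\qedhere$$
\end{proof}

\subsection{Hidden labels}

Let $d\in\bn$ and $K=2d$, and let $R_1,\dots,R_K,n_1,\dots,n_K$ be positive integers. Put $M_k=R_1\cdots R_k$ and $N_k=n_1\cdots n_k$, with $M_0=N_0=1$. From now on
$$J:=[R_1]\times[n_1]\times\dots\times[R_K]\times[n_K],$$
ordered lexicographically. The \emph{label} of $j=(l_1,i_1,\dots,l_K,i_K)$ is
$$w(j):=(i_1,\dots,i_K)\in W:=[n_1]\times\dots\times[n_K].$$
A \emph{$k$-cell} is a subset of $J$ obtained by prescribing $(l_1,i_1,\dots,l_k,i_k)$, and its \emph{type} is $(i_1,\dots,i_k)$. The $k$-cells partition $J$ into $M_kN_k$ intervals. We also set
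$$\eta:=C^2\sum_{k=1}^KM_{k-1}N_{k-1}\Big(\frac{R_k^{\kappa-1}}{n_k}\Big)^{1/\gamma}.$$

\begin{lemma}[Hidden label lemma]\label{hidden}
Let $h\colon\{0,\dots,d\}^W\to V$ be a map such that $D_jh(t)=0$ whenever $t(w(j))=0$, and let $H=\max_t\|h(t)\|$. Then there exist $t$ and $t'$ with $\|t\|_\infty=d$, $\|t-t'\|_\infty\le1$ and
$$\|h(t)\|\le\|h(t)-h(t')\|+\eta H.$$
\end{lemma}

\begin{proof}
For every $k\in[K]$ and every word $v\in[n_1]\times\dots\times[n_{k-1}]$, choose $\sigma_v\in[n_k]$ uniformly at random, all choices being independent. For $w\in W$ put $\xi_k(w)=1$ if $w_k=\sigma_{(w_1,\dots,w_{k-1})}$, and $\xi_k(w)=0$ otherwise. Define two maps on $\bz^2$ by
$$T_0(a,b)=(b,a+1),\qquad T_1(a,b)=(b,b),$$
and set
$$(A(w),B(w)):=T_{\xi_1(w)}\circ\dots\circ T_{\xi_K(w)}(0,0),\qquad t:=(d-A)_+,\qquad t':=(d-B)_+.$$

Both maps preserve $\{(a,b) : 0\le a\le b\le a+1\}$. Thus $t$ and $t'$ take values in $\{0,\dots,d\}$, and $\|t-t'\|_\infty\le1$. There is a label $w$ with $\xi_k(w)=1$ for all $k$, and for it $A(w)=0$, so $\|t\|_\infty=d$. Finally $T_0^2(a,b)=(a+1,b+1)$, so
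\begin{equation}\label{nohit}
t'(w)=0\quad\text{if }\xi_1(w)=\dots=\xi_K(w)=0.
\end{equation}

Call a word $v$ of length $k-1$ \emph{clean} if $v_i\ne\sigma_{(v_1,\dots,v_{i-1})}$ for all $i<k$. Whether $v$ is clean does not depend on $\sigma_v$.

\medskip

\noindent\textbf{Fact:} Let $v$ be a clean word of length $k-1$. If $\sigma_v$ is changed and all the other choices are kept, then $t$ is unchanged when $k$ is odd, and $t'$ is unchanged when $k$ is even.

\medskip

\noindent\textit{Proof of the Fact.} If $w$ does not extend $v$, then $A(w)$ and $B(w)$ do not involve $\sigma_v$. If $w$ extends $v$, then
$$(A(w),B(w))=T_0^{k-1}T_{\xi_k(w)}(a,b),$$
where $(a,b)$ is determined by $\xi_{k+1}(w),\dots,\xi_K(w)$ and so does not involve $\sigma_v$. The first coordinate of $T_{\xi_k(w)}(a,b)$ is $b$ for either value of $\xi_k(w)$. Hence $A(w)=b+(k-1)/2$ if $k$ is odd, and $B(w)=b+k/2$ if $k$ is even. This proves the Fact.

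\medskip

For a $(k-1)$-cell $Q$ and $i\in[n_k]$, put $\Pi_{Q,i}=\sum_{l\in[R_k]}P_{Q(l,i)}$, where $Q(l,i)$ is the $k$-cell in $Q$ with $(l_k,i_k)=(l,i)$. By \eqref{nohit}, $D_jh(t')$ can be nonzero only if $\xi_k(w(j))=1$ for some $k$. Sorting these indices $j$ according to the first such $k$ gives
\begin{equation}\label{firsthit}
h(t')=\sum_{k=1}^K\ \sum_{Q}\Pi_{Q,\sigma_{v(Q)}}h(t'),
\end{equation}
where the inner sum runs over the $(k-1)$-cells $Q$ whose type $v(Q)$ is clean.

For each possible value of $t$, fix a functional $\varphi_t$ of norm at most $1$ with $\varphi_t(h(t))=\|h(t)\|$. Let $Q$ be a $(k-1)$-cell of type $v$. Condition on all the choices other than $\sigma_v$, and suppose that $v$ is clean. By the Fact, either $\varphi_t$ or $h(t')$ stays constant as $\sigma_v$ runs through $[n_k]$. Lemma \ref{averaging} then bounds the conditional expectation of $|\varphi_t(\Pi_{Q,\sigma_v}h(t'))|$ by $C^2H(R_k^{\kappa-1}/n_k)^{1/\gamma}$.

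Summing over all cells and using \eqref{firsthit}, we get $\mathbb E|\varphi_t(h(t'))|\le\eta H$. For some outcome, therefore,
$$\|h(t)\|=\varphi_t(h(t)-h(t'))+\varphi_t(h(t'))\le\|h(t)-h(t')\|+\eta H.\qedhere$$
\end{proof}

\subsection{The tree spaces $Z(p,q)$}

By a \emph{forest} $\cT$ we mean a disjoint union of finite levels, numbered $0,1,2,\dots$, in which each node of level $m+1$ has one parent of level $m$. A \emph{chain} is a finite set of nodes that is totally ordered by the ancestor relation. Chains $S_1,\dots,S_N$ are \emph{successive} if all nodes of $S_a$ have smaller level than all nodes of $S_b$ whenever $a<b$. For $1\le p\le q<\infty$, let $Z_\cT(p,q)$ be the Banach lattice of functions $x\colon\cT\to\br$ for which
$$\|x\|:=\sup\Big\{\Big(\sum_{a=1}^N\Big(\sum_{u\in S_a}|x(u)|^p\Big)^{q/p}\Big)^{1/q} : S_1,\dots,S_N\text{ successive chains}\Big\}$$
is finite. This is a variant of James's tree norm \cite{James}. When $\cT$ is the binary tree we write $Z(p,q)$. Taking singletons as chains shows that $Z(p,p)=(\sum_m\ell_\infty^{2^m})_p$. The restrictions of $x$ to the levels at most $m$, to the levels above $m$, and to the levels in an interval $I$ are denoted by $x_{\le m}$, $x_{>m}$ and $x_I$.

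\begin{lemma}\label{basic}
Let $1\le p\le q<\infty$.
\begin{enumerate}
\item For all $x\in Z(p,q)$ and all $m$,
$$\big(\|x_{\le m}\|^q+\|x_{>m}\|^q\big)^{1/q}\le\|x\|\le\big(\|x_{\le m}\|^p+\|x_{>m}\|^p\big)^{1/p}.$$
\item The levels form a finite-dimensional decomposition of $Z(p,q)$. If $p>1$, then $Z(p,q)\in\cB(p,q)$.
\item For every forest $\cT$, the space $Z_\cT(p,q)$ is isometric to a sublattice of $Z(p,q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For the lower estimate, concatenate two families of chains. For the upper estimate, note that at most one chain of a successive family has nodes on both sides of the cut. Split that chain in two and apply the triangle inequality in $\ell_{q/p}$ to the sums $\sum_{u\in S_a}|x(u)|^p$.

(2) The lower estimate implies that $\|x_{>m}\|\to0$ and that the decomposition is boundedly complete. If $p>1$, the upper estimate makes it shrinking, so $Z(p,q)$ is reflexive. Moreover (1) gives $\overline\rho(\tau)\le(1+\tau^p)^{1/p}-1$ and $\overline\delta(\tau)\ge(1+\tau^q)^{1/q}-1$.

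(3) If $L_0<L_1<\cdots$ grow fast enough, one can inject level $m$ of $\cT$ into level $L_m$ of the binary tree so that children go to descendants of the image of their parent. This injection preserves and reflects chains and successiveness.
\end{proof}

We now place the cube $\{0,\dots,d\}^W$ in $Z(p,q)$. Choose distinct nodes $(b_w)_{w\in W}$ on a common level of the binary tree, and let $e_{w,m}$ be the unit vector at the node obtained by appending $m$ zeros to $b_w$. For $t\in\br^W$ and $m=(m_j)\in\bn^J$ put
$$x(t,m):=M_K^{-1/p}\sum_{j\in J}t(w(j))\,e_{w(j),m_j}.$$

\begin{lemma}[Interleaving lemma]\label{interleave}
Let $\lambda=q/p$, and assume that $n_k\le R_k^{\lambda-1}$ for all $k$. If $m$ is strictly increasing, then
$$\|t\|_\infty\le\|x(t,m)\|\le6\|t\|_\infty.$$
\end{lemma}

\begin{proof}
Each label is carried by $M_K$ indices, and the corresponding nodes form a chain. This gives the lower bound. For $I\subset J$ put
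$$\nu(I):=M_K^{-1}\max_{w\in W}|\{j\in I : w(j)=w\}|.$$

\medskip

\noindent\textbf{Fact:} Every interval $I$ of $J$ satisfies $\nu(I)^\lambda\le6^\lambda|I|/|J|$.

\medskip

\noindent\textit{Proof of the Fact.} We may assume that $I\neq\emptyset$ and $I\ne J$. Let $k\ge1$ be the least index such that $I$ contains a $k$-cell. Then $I$ meets at most two $(k-1)$-cells. Call a \emph{row} an interval obtained by prescribing $(l_1,i_1,\dots,l_{k-1},i_{k-1},l_k)$. A row has relative size $1/(M_kN_{k-1})$, and $\nu$ takes the value $1/M_k$ on it. Let $c$ be the number of rows contained in $I$. Then $c\le2R_k$ and $\nu(I)\le(c+2)/M_k$.

Recall that $N_i\le M_i^{\lambda-1}$ for all $i$. If $c=0$, then
$$\nu(I)^\lambda\le\frac{2^\lambda}{M_k^{\lambda}}\le\frac{2^\lambda}{M_kN_k}\le2^\lambda\frac{|I|}{|J|},$$
because $I$ contains a $k$-cell. If $c\ge1$, then
$$\nu(I)^\lambda\le3^\lambda\frac{c}{M_k}\Big(\frac{2}{M_{k-1}}\Big)^{\lambda-1}\le6^\lambda\frac{c}{M_kN_{k-1}}\le6^\lambda\frac{|I|}{|J|}.$$
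This proves the Fact.

\medskip

Let $S_1,\dots,S_N$ be successive chains. Let $I_a$ be the set of $j$ such that the level of $e_{w(j),m_j}$ lies between the least and the greatest level of $S_a$. Since $m$ is increasing, the $I_a$ are disjoint intervals. Nodes with different labels are incomparable, so $\sum_{u\in S_a}|x(t,m)(u)|^p\le\|t\|_\infty^p\nu(I_a)$. By the Fact, $\|x(t,m)\|^q\le6^\lambda\|t\|_\infty^q$, and $6^{\lambda/q}\le6$.
\end{proof}

\begin{theorem}\label{main}
Let $Y\in\cB(r,s)$, and let $1\le p\le q<\infty$ satisfy $q/p>\kappa(r,s)$. Then every map $f\colon Z(p,q)\to Y$ satisfies
$$\rho_f(T)\le4\,\omega_f(\delta)\qquad\text{for all }T,\delta>0.$$
In particular $Z(p,q)$ embeds neither coarsely nor uniformly into $Y$.
\end{theorem}

\begin{proof}
We may assume that $\omega:=\omega_f(\delta)$ is finite, so that $f$ is bounded on bounded sets. Put $\alpha=\delta/6$, fix an integer $d\ge T/\alpha$, and let $\eps>0$. With $\lambda=q/p$, take $n_k=\lfloor R_k^{\lambda-1}\rfloor$. Since $\lambda>\kappa\ge1$, the quotient $R_k^{\kappa-1}/n_k$ tends to $0$ as $R_k\to\infty$. We can thus choose $R_1,\dots,R_K$, one after the other, so that $\eta\le\eps$.

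For $t\in\{0,\dots,d\}^W$ define
$$F_t(m):=f(\alpha\,x(t,m))\quad(m\in\bn^J),\qquad h(t):=F_t-E_0F_t\in V.$$
If $t(w(j))=0$, then $F_t$ does not depend on $m_j$, and so $D_jh(t)=0$. If $\|t-t'\|_\infty\le1$, then $\|F_t-F_{t'}\|\le\omega$ by Lemma \ref{interleave}, and so $\|h(t)-h(t')\|\le2\omega$. As $h(0)=0$, it follows that $\|h(t)\|\le2d\omega$ for all $t$. Lemma \ref{hidden} now provides $t$ with
$$\|t\|_\infty=d\qquad\text{and}\qquad\|h(t)\|\le2\omega+2d\omega\eps.$$

Let $y\in Y$ be the constant value of $E_0F_t$. The set of $m$ such that $\|F_t(m)-y\|\le\|h(t)\|+\eps$ belongs to the product ultrafilter. It therefore contains two increasing tuples $m$ and $m'$ with $\max m<\min m'$. The vectors $x(t,m)$ and $x(t,m')$ have disjoint supports, so $\|\alpha x(t,m)-\alpha x(t,m')\|\ge\alpha d\ge T$. Consequently
$$\rho_f(T)\le\|F_t(m)-F_t(m')\|\le4\omega+4d\omega\eps+2\eps.$$
Since $d$ does not depend on $\eps$, we conclude by letting $\eps\to0$.
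\end{proof}

\subsection{Sharpness of the ratio}

We now prove two embedding results which show that, in the scale $Z(p,q)$, nothing but the ratio $q/p$ matters. The first is linear.

\begin{proposition}\label{linear}
If $1\le p\le q\le s<\infty$, then $Z(p,q)$ is isomorphic to a subspace of $Z(p,s)$.
\end{proposition}

\begin{proof}
Let $\Omega$ be the set of sequences $(u_m,c_m)_{m\ge0}$, where $u_m$ is a node of level $m$ and $c_m\in[0,1]\cap2^{-m-2}\bz$, such that
\begin{equation}\label{test}
\Big(\sum_m|c_mx(u_m)|^p\Big)^{1/p}\le\|x\|\qquad\text{for all }x\in Z(p,q).
\end{equation}
The nonempty initial segments of these sequences form a forest $\cT$. Let $Ux$ be the function on $\cT$ whose value at $(u_i,c_i)_{i\le m}$ is $c_mx(u_m)$.

If a chain of $\cT$ has its levels in an interval $I$, then by \eqref{test} the $\ell_p$-norm of $Ux$ on that chain is at most $\|x_I\|$. Since $s\ge q$, Lemma \ref{basic}(1) shows that the norm of $Ux$ in $Z_\cT(p,s)$ is at most $\|x\|$.

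Conversely, let $S_1,\dots,S_N$ be successive chains of the binary tree, and let $X_a$ be the $\ell_p$-norm of $x$ on $S_a$. Choose $(\beta_a)\ge0$ in the unit ball of $\ell_{(q/p)'}$ with $\sum_a\beta_aX_a^p=(\sum_aX_a^q)^{p/q}$. If some $S_a$ has a node of level $m$, call that node $u_m$, and let $c_m$ be $\beta_a^{1/p}$ rounded down to a multiple of $2^{-m-2}$. On all other levels put $c_m=0$. This sequence belongs to $\Omega$ by H\"older's inequality. Evaluating $Ux$ along it gives
$$\|Ux\|\ge\Big(\sum_aX_a^q\Big)^{1/q}-\sum_{m\ge0}2^{-m-2}\|x\|.$$
Hence $\|Ux\|\ge\|x\|/2$, and Lemma \ref{basic}(3) completes the proof.
\end{proof}

The second result rests on the Mazur map, which behaves well only on bounded sets. We apply it to a tail of $x$ of norm about $1$, and we record the rest of $x$ in the branching of a forest. The final gluing over scales is the usual one, as in \cite{DG} and \cite{Rosendal}.

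\begin{proposition}\label{mazur}
Let $1\le p\le q<\infty$ and $1\le r\le s<\infty$, with $q/p=s/r$. Then there is a map from $Z(p,q)$ to $Z(r,s)$ which is both a coarse and a uniform embedding.
\end{proposition}

\begin{proof}
Put $\theta=p/r=q/s$ and $\theta_0=\min\{1,\theta\}$. For $x\ge0$ in $Z(p,q)$, the norm of $x^\theta$ in $Z(r,s)$ is $\|x\|^\theta$. Moreover
\begin{equation}\label{holder}
\|x^\theta-y^\theta\|\le C_\theta\|x-y\|^{\theta_0}\qquad\text{if }x,y\ge0\text{ and }\|x\|,\|y\|\le3.
\end{equation}
For $\theta\le1$ this follows from $|x^\theta-y^\theta|\le|x-y|^\theta$. For $\theta>1$ it follows, on taking $\eps=\|x-y\|$, from the pointwise inequalities
$$|x^\theta-y^\theta|\le\theta|x-y|(x+y)^{\theta-1}\le\theta\eps(x+y)^\theta+\theta\eps^{1-\theta}|x-y|^\theta.$$

\medskip

\noindent\textit{Truncation.} For $x\in Z(p,q)$, let $\hat x$ be equal to $1$ at the root and to $\min\{|x|,1\}$ elsewhere. With $\chi(\tau)=\min\{1,(2-\tau)_+\}$, define
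$$\psi(x)(u):=\chi(\|x_{>m}\|)\,\hat x(u)\qquad\text{for $u$ of level $m$.}$$
The levels $m$ with $\|x_{>m}\|<\tau$ form a tail of the integers. The restriction of $\hat x$ to them has norm at most $1+\tau$, since the first of these levels contributes at most $1$. Taking $\tau=2$ gives $\|\psi(x)\|\le3$.

If $\|x-y\|\le1$, then the cutoffs $\chi(\|x_{>m}\|)$ and $\chi(\|y_{>m}\|)$ differ by at most $\|x-y\|$, and both vanish unless $\|x_{>m}\|<3$. Since $|\hat x-\hat y|\le|x-y|$, this gives
$$\|\psi(x)-\psi(y)\|\le5\|x-y\|.$$

We also have $\|\psi(x)\|\ge1$. Indeed, let $m$ be the least level with $\|x_{>m}\|\le1$, so that $\psi(x)=\hat x$ from level $m$ on. Either $\hat x$ takes the value $1$ there, or else $m\ge1$ and $\psi(x)\ge|x_{>m-1}|$, which has norm greater than $1$.

\medskip

\noindent\textit{Separation at one scale.} For $n\ge0$ define a forest $\cT_n$ as follows. Its nodes of level $m$ are the pairs $(u,z)$, where $u$ is a binary node of level $m$, and $z$ is a function on the binary nodes of level at most $m$ whose values on level $i$ lie in $[-n-1,n+1]\cap2^{-i-2}\bz$. The parent of $(u,z)$ consists of the parent of $u$ and $z_{\le m-1}$. Define $g_n(x)\in Z_{\cT_n}(r,s)$ by
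$$g_n(x)(u,z):=(1-\|x_{\le m}-z\|)_+\,\psi(x)(u)^\theta.$$
The projection $(u,z)\mapsto u$ preserves levels and maps chains injectively to chains. Therefore $\|g_n(x)\|\le3^\theta$ and
$$\|g_n(x)-g_n(y)\|\le3^\theta\|x-y\|+\|\psi(x)^\theta-\psi(y)^\theta\|.$$

Suppose that $\|x\|\le n+1$ and $\|x-y\|\ge6$. Round the values of $x$ on level $i$ towards zero to multiples of $2^{-i-2}$. This gives $z$ with $\|x-z\|\le1/2$. Let $\Sigma$ be the set of nodes $(u,z_{\le m})$, with $u$ of level $m$, such that $\psi(x)(u)\ne0$. On $\Sigma$ we have $g_n(x)\ge\psi(x)^\theta/2$, so the restriction of $g_n(x)$ to $\Sigma$ has norm at least $1/2$. On the other hand $g_n(y)$ vanishes on $\Sigma$, since otherwise, for some $m$,
$$\|x-y\|\le\|x_{>m}\|+\|y_{>m}\|+\|(x-z)_{\le m}\|+\|(y-z)_{\le m}\|<2+2+\tfrac12+1.$$

\medskip

\noindent\textit{Gluing.} The binary tree contains infinitely many disjoint copies of itself. By Lemma \ref{basic}(3) we can therefore find, for all $k\in\bz$ and $n\ge0$, copies $g_{k,n}$ of $g_n$ with values in pairwise disjointly supported sublattices of $Z(r,s)$. Put
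$$G_k(x):=\sum_{n\ge0}\big(1-\big|\|x\|-n\big|\big)_+\,g_{k,n}(x).$$
The weights are $1$-Lipschitz in $x$ and add up to $1$, and at most two of them are nonzero. By \eqref{holder} and the estimates above, there is a constant $C'$ such that
$$\|G_k(x)-G_k(y)\|\le C'\min\{1,\|x-y\|\}^{\theta_0}.$$
If $\|x-y\|\ge6$, then choosing $n$ with $|\|x\|-n|\le1/2$ and restricting to $\Sigma$ gives $\|G_k(x)-G_k(y)\|\ge1/4$.

Finally let $c_k=k$ for $k\ge1$ and $c_k=2^k$ for $k\le0$, and define
$$f(x):=\sum_{k\in\bz}c_k\big(G_k(2^{-k}x)-G_k(0)\big).$$
Then $\omega_f(\tau)\le C'\sum_kc_k\min\{1,2^{-k}\tau\}^{\theta_0}$, which is finite for every $\tau$ and tends to $0$ with $\tau$. By disjointness of the supports, $\rho_f(6\cdot2^k)\ge c_k/4$ for every $k\in\bz$.
\end{proof}

\begin{theorem}\label{classification}
Let $1\le p\le q<\infty$ and $1\le r\le s<\infty$. The following assertions are equivalent:
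\begin{enumerate}
\item $Z(p,q)$ embeds coarsely into $Z(r,s)$,
\item $Z(p,q)$ embeds uniformly into $Z(r,s)$,
\item $q/p\le s/r$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (3) holds, embed $Z(p,q)$ into $Z(r,qr/p)$ by Proposition \ref{mazur}, and the latter into $Z(r,s)$ by Proposition \ref{linear}. Conversely, assume (1) or (2), and put $\mu=s/r$. By Proposition \ref{mazur}, $Z(p,q)$ embeds in the same sense into $Z(2,2\mu)$, which belongs to $\cB(2,2\mu)$. Since $\kappa(2,2\mu)=\max\{\mu,2-1/\mu\}=\mu$, Theorem \ref{main} gives $q/p\le\mu$.
\end{proof}

When $s\ge r'$, and in particular when $r\ge2$, we have $\kappa(r,s)=s/r$. In this range Theorem \ref{classification} shows that the threshold in Theorem \ref{main} is exact. When $s<r'$ we do not know whether the term $r'/s'$ is needed.

\section{Applications}

\subsection{Universality}

We can now answer the question of the introduction.

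\begin{corollary}\label{universal}
Let $Y$ be a Banach space with an equivalent norm with property $(\beta)$. Then for all sufficiently large $q$, the separable space $Z(2,q)\in\cB$ embeds neither coarsely nor uniformly into $Y$. In particular, no member of $\cB$ is coarsely or uniformly universal for the separable members of $\cB$.
\end{corollary}

\begin{proof}
By \eqref{union}, $Y\in\cB(r,s)$ for some $r$ and $s$. Apply Theorem \ref{main} with any $q>2\kappa(r,s)$. That $Z(2,q)\in\cB$ follows from Lemma \ref{basic} and \eqref{union}.
\end{proof}

Mendel and Naor \cite{MN} proved that, for $q,s\ge2$, the space $\ell_q$ embeds coarsely into $\ell_s$ only if $q\le s$. By Theorem \ref{classification} the same statement holds for $Z(2,q)$ and $Z(2,s)$. So $\cB$ contains a strictly increasing chain, indexed by $[2,\infty)$, of coarse embeddability classes, and by Corollary \ref{universal} this chain has no upper bound in $\cB$. Every space in the chain contains the spaces $\ell_\infty^n$ isometrically. By \cite{BL}, every locally finite subset of any one of them therefore embeds bi-Lipschitzly into any other. The hierarchy cannot be detected by locally finite metric spaces.

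\subsection{Sums of finite-dimensional spaces}

The bottom of the chain is represented by a classical space.

\begin{corollary}\label{sums}
Let $1\le r<\infty$, and let $X$ be the $\ell_r$-sum of a sequence of finite-dimensional spaces.
\begin{enumerate}
\item $X$ embeds coarsely and uniformly into $\xbl$.
\item For every $q>2$, the space $Z(2,q)$ embeds neither coarsely nor uniformly into $X$.
\end{enumerate}
\end{corollary}

\begin{proof}
Every finite-dimensional space is $2$-isomorphic to a subspace of some $\ell_\infty^n$, so $X$ is isomorphic to a subspace of $Z(r,r)$. Also $Z(2,2)$ is a subspace of $\xbl$. Both assertions now follow from Theorem \ref{classification}.
\end{proof}

By part (1), all the spaces $\ell_r$ with $1\le r<\infty$ embed coarsely into a single member of $\cB(2,2)$. Hence neither power type alone is a coarse obstruction, and the spaces $\ell_r$ cannot be used to prove Corollary \ref{universal}. By part (2), an arbitrarily small gap between the two power types can already prevent a coarse embedding into every $\ell_r$-sum of finite-dimensional spaces.

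Our examples are not superreflexive. We do not know whether every separable superreflexive space embeds coarsely into $\xbl$.

\end{document}
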